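\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\Sp}{\ensuremath{(\mathrm{Sp}_\rho)}}
\newcommand{\Cr}{\ensuremath{(\mathrm{C}_\rho)}}
\newcommand{\fin}{\hfill\rule{1ex}{1ex}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{A criterion for Spitzer's condition through a logarithmic moment of the jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A random walk or a L\'evy process satisfies Spitzer's condition when its probability of being positive tends to a limit $\rho$. For $0<\rho<1$, it is an old problem to recognise this property from the law of the jumps. We give an explicit criterion, which compares a complex logarithmic moment with a truncated second moment. For $\rho\neq1/2$ it is sufficient with no further assumption. For every $\rho$ it is necessary and sufficient under a one-sided Tauberian condition on the tails. We also prove that no criterion preserved by independent sums can characterise Spitzer's condition among all L\'evy processes.
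\end{abstract}

\section{Introduction}

A random walk $S_n=\xi_1+\dots+\xi_n$ satisfies Spitzer's condition with parameter $\rho$ if $\P(S_n>0)\to\rho$. For a L\'evy process one asks that $\P(X_t>0)\to\rho$, as $t\to\infty$ or as $t\to0$. The condition appeared in \cite{Spi} in a Ces\`aro form, which is equivalent by \cite{D95,BD}. When $0<\rho<1$, it governs the arcsine law and the regular variation of the ladder epochs \cite{Spi,Rog}, and it is a standard hypothesis of fluctuation theory.

The condition involves all the convolution powers of the step distribution. The problem of expressing it through that distribution itself, or through the L\'evy triplet, is put forward in \cite[Chapter 7]{D07}. It is solved for $\rho\in\{0,1\}$ \cite{KM,D04}. For $0<\rho<1$, the condition is known to hold in the symmetric case, in the domain of attraction of a strictly stable law, for some nearly symmetric walks \cite{D80}, and for subordinated stable processes, an observation attributed to Bertoin in \cite{D07}. Converse results were obtained when one tail dominates the other \cite{Em,D77}. To our knowledge, no criterion is available when both tails matter.

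We propose the following one, written here for a random walk:
\begin{equation}\label{intro}
\E\Big[\Im\log\Big(1-e^{i\pi\rho}\frac{\xi}{x}\Big)\Big]=o\Big(\E\Big[\frac{\xi^2}{x^2+\xi^2}\Big]\Big),\qquad x\to\infty .
\end{equation}
For $\rho\ne1/2$, it always implies Spitzer's condition. For every $\rho\in(0,1)$, it is equivalent to Spitzer's condition as soon as the two tails are asymptotically convex in $\log x$. This settles the problem for a class which contains all stable domains of attraction and all self-decomposable processes, and in which neither regular variation nor a balance between the tails is required. Outside this class we show that a criterion of this kind cannot exist: Spitzer's condition may be destroyed by adding an independent stable process with the same $\rho$. We do not describe all the processes which satisfy Spitzer's condition without satisfying the criterion.

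Our approach resembles the method by which Le Gu\'evel \cite{LG} recovers the local indices of a multistable process. A logarithmic mean avoids moment assumptions, a ratio of two means removes the unknown scale, and the analysis is transferred to the local form of the process. Three similar steps recover the parameter $\rho$, although no theorem of \cite{LG} is used. Here the logarithm has a complex argument, so as to retain signs. The local forms need be neither unique nor stable, and the main task is to identify those with a constant positivity parameter.

Section \ref{model} fixes the setting, and Section \ref{constr} explains the criterion. The main results are stated in Section \ref{main} and the auxiliary ones in Section \ref{inter}. Examples follow in Section \ref{exa}. The technical conditions are listed in Section \ref{assum}, and Section \ref{proofs} contains the proofs.

\section{Model}\label{model}

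Let $X$ be a real L\'evy process with $\E e^{i\theta X_t}=e^{-t\psi(\theta)}$ and triplet $(\gamma,\sigma^2,\Pi)$. Put $\tail_+(x)=\Pi((x,\infty))$, $\tail_-(x)=\Pi((-\infty,-x))$ and $\tail=\tail_++\tail_-$. We fix $\ell\in\{0,\infty\}$ and $\rho\in(0,1)$, and study the condition
\[
\Sp\qquad\qquad \lim_{t\to\ell}\P(X_t>0)=\rho .
\]
We assume that $X$ is not a pure drift and, if $\ell=0$, that $\sigma>0$ or $\Pi(\R)=\infty$. In the excluded cases the limit is $0$ or $1$.

A random walk is identified with the compound Poisson process of rate $1$ with jumps $\xi_i$, and $\ell=\infty$. Convergence of $\P(S_n>0)$ clearly gives \Sp. Conversely, \Sp\ gives convergence of $\P(S_n>0)$ in the sense of Abel, hence of Ces\`aro, hence in the ordinary sense by \cite{D95}.

\head{Moments at a given scale}

For a bounded $C^2$ function $f$ with $f(0)=0$, and $x>0$, put
\[
\langle f\rangle_x=\frac{\gamma f'(0)}{x}+\frac{\sigma^2f''(0)}{2x^2}+\int\Big(f\Big(\frac yx\Big)-f'(0)\frac yx\mathbf 1_{|y|\le1}\Big)\Pi(dy).
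\]
For a random walk this is $\E f(\xi/x)$. We use smooth versions of the functions of Pruitt \cite{Pru}:
\[
Q(x)=\Big\langle\frac{u^2}{1+u^2}\Big\rangle_x,\qquad m(x)=\Big\langle\frac{u}{1+u^2}\Big\rangle_x,\qquad h=Q+|m| .
\]
The function $Q$ is continuous and decreases strictly to $0$. We have $\tail\le2Q$, and $Q(0+)=\infty$ when $\ell=0$. Let $G_x(du)=\sigma^2x^{-2}\delta_0(du)+\frac{u^2}{1+u^2}\Pi(x\,du)$, a measure of mass $Q(x)$. Then $(m(x),G_x)$ is the Khintchine pair of $X/x$, and
\begin{equation}\label{khin}
\langle f\rangle_x=f'(0)m(x)+\int\Big(f(u)-\frac{f'(0)u}{1+u^2}\Big)\frac{1+u^2}{u^2}\,G_x(du).
\end{equation}

\head{Local forms}

Assume that $m=O(Q)$ at $\ell$, which is condition (M) of Section \ref{assum}. Let $x_j\to\ell$, and let $t_jQ(x_j)$ stay in a compact subset of $(0,\infty)$. Along a subsequence, $t_jm(x_j)\to m'$ and $t_jG_{x_j}\to G'$ weakly on $[-\infty,\infty]$. Let $Z$ be the L\'evy process, possibly zero, with Khintchine pair $(m',G'|_\R)$. Put $\kappa_\pm=G'(\{\pm\infty\})$ and $\kappa=\kappa_++\kappa_-$. Borrowing the term from \cite{Fal,LG}, we call $(Z,\kappa_+,\kappa_-)$ a {\it local form} of $X$. Quantities attached to $Z$ carry a superscript when needed.

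If $f$ has limits at $\pm\infty$, then \eqref{khin} gives
\begin{equation}\label{loc1}
t_j\langle f\rangle_{xx_j}\longrightarrow\langle f\rangle^Z_x+\kappa_+f(+\infty)+\kappa_-f(-\infty),\qquad x>0.
\end{equation}
Let $M_j\to\infty$ slowly enough, and let $X^{(j)}$ be $X$ without its jumps of modulus larger than $M_jx_j$. The Khintchine pairs of the truncated processes converge weakly on $\R$, so
\begin{equation}\label{loc2}
t_j\tail_\pm(M_jx_j)\to\kappa_\pm,\qquad X^{(j)}_{st_j}/x_j\to Z_s\ \text{ in law for each } s>0 .
\end{equation}

\section{Construction of the criterion}\label{constr}

For $z$ in the upper half-plane $\HH$, define the logarithmic moment
\[
A(z)=-\frac1\pi\big\langle\Im\log(1-zu)\big\rangle_1 .
\]
It is always finite. It is harmonic, bounded on bounded sets, and tends to $0$ at the origin. For almost every $r>0$, its boundary values at $r$ and $-r$ are $\tail_+(1/r)$ and $-\tail_-(1/r)$. We restrict it to the ray of angle $\pi\rho$:
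\[
I(x)=A(e^{i\pi\rho}/x)=\langle f_\rho\rangle_x,\qquad f_\rho(u)=-\frac1\pi\Im\log(1-e^{i\pi\rho}u).
\]
The criterion is
\[
\Cr\qquad\qquad\lim_{x\to\ell}\frac{I(x)}{Q(x)}=0 .
\]
For a random walk this is \eqref{intro}. Note that $f_\rho(+\infty)=1-\rho$, $f_\rho(-\infty)=-\rho$ and $f_{1/2}=\pi^{-1}\arctan$.

Throughout, $\eta=\pi(\rho-\frac12)$. Let $C$ be a Cauchy variable with centre $\sin\eta$ and scale $\cos\eta$, independent of $X$. Then $\P(C>0)=\rho$ and
\[
f_\rho(u)=\P(u+C>0)-\rho .
\]
Thus \Cr\ says that adding one step to $xC$ changes its probability of being positive by $o(Q(x))$. The normalisation is natural, since about $1/Q(x)$ steps are needed to reach the scale $x$.

We shall also use $N(z)=\langle zu/(1-zu)\rangle_1$. Direct computation gives, for $\Re p>0$,
\begin{equation}\label{N}
\pi r\,\partial_rA(re^{i\varphi})=\Im N(re^{i\varphi}),\qquad N(i/p)=-p\int_0^\infty\psi(\theta)e^{-p\theta}d\theta ,
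\end{equation}
as well as $N(i/x)=-Q(x)+im(x)$ and $\Im(N(z)/z)\ge0$. The function $-N(i\,\cdot)$ is a Rogers function in the sense of Kwa\'snicki \cite{Kw}. The idea of following the curve on which such a function is real is taken from that work, where it serves to compute Wiener--Hopf factors.

\section{Main results}\label{main}

The conditions (R1) and (R2) are stated in Section \ref{assum}. The first is an asymptotic continuity of one tail, and the second an asymptotic convexity of both. All results hold for $\ell=0$ and for $\ell=\infty$, and are proved in Section \ref{proofs}.

\subsection{Sufficiency of the criterion}

\begin{theo}\label{suff}
Assume that $\rho\neq1/2$, or that (R1) holds. Then \Cr\ is equivalent to
\begin{equation}\label{unif}
\lim_{t\to\ell}\ \sup_{x\ge0}\big|\P(X_t+xC>0)-\rho\big|=0 .
\end{equation}
In particular, \Cr\ implies \Sp.
\end{theo}

\subsection{Necessity of the criterion}

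\begin{theo}\label{nec}
Assume (R2). For every $\rho\in(0,1)$, the conditions \Sp\ and \Cr\ are equivalent.
\end{theo}

Under (R2), this yields a two-sided counterpart of the converse theorems of \cite{Em,D77}.

\begin{cor}\label{bal}
Assume (R2) and \Sp. Suppose that $\tail_+(x)/\tail(x)\to p\in[0,1]$ as $x\to\ell$, with $(p,\rho)\neq(\frac12,\frac12)$. Then $Q$ is regularly varying at $\ell$ with some index $-\alpha\in[-2,0]$. If $\alpha>0$, then $X_t/Q^{-1}(1/t)$ converges in law to a non-degenerate strictly $\alpha$-stable variable.
\end{cor}

\subsection{The need for a Tauberian condition}

\begin{theo}\label{counter}
For every $\rho\in(0,1)$, there exist a L\'evy process $X$ and an independent strictly stable process $Y$ such that
\[
\P(X_t>0)=\P(Y_t>0)=\rho\quad\text{for all }t>0,
\]
while $\P(X_t+Y_t>0)$ has no limit at $0$ and no limit at $\infty$. The process $X$ does not satisfy \Cr.

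If $\rho=1/2$ and $a\in(0,1)$, then $X$ can be chosen with a L\'evy density $\nu$ such that $|y|^a\nu(y)$ is decreasing in $|y|$ on each half-line.
\end{theo}

Any family of conditions of the form $\langle f\rangle_x=o(Q(x))$ is preserved by independent sums. Hence no such family is equivalent to \Sp\ for all L\'evy processes. Monotonicity with $a=1$ implies (R2), so for $\rho=1/2$ the exponent $1$ is the exact threshold for Theorem \ref{nec}.

\section{Intermediate results}\label{inter}

We begin with some general estimates. Put
\[
w_0(x)=\frac{\sigma^2}{x^2}+\int\min\Big(\frac{y^2}{x^2},\frac{x}{|y|}\Big)\Pi(dy),\qquad w=w_0+|m| .
\]

\begin{lem}\label{basic}
In (a)--(c), the constants do not depend on the process.
\begin{itemize}
\item[(a)] $|\psi(1/x)|\le Kh(x)$, and $h(y)\le Kh(x)$ for $y\ge x$. If $f(0)=0$ and $f,\dots,f^{(4)}$ are bounded and continuous, then
\[
|\E f(X_t/x)|\le K_f\,th(x),\qquad|\E f(X_t/x)-t\langle f\rangle_x|\le K_f\,(th(x))^2 .
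\]
\item[(b)] $\int_x^\infty w(y)\,dy/y\le Kh(x)$.
\item[(c)] $\sup_{v\in\R}\P(|X_t-v|\le x)\le K(tQ(x))^{-1/2}$.
\item[(d)] Each of \Cr\ and \Sp\ implies (M).
\end{itemize}
\end{lem}

For $|\beta|<\pi/2$, let $\mathcal A_\beta$ be the set of continuous functions $\Psi$ on the closed sector $\{|\arg z|\le|\beta|\}\cup\{0\}$ which are holomorphic inside and satisfy $\Psi(\bar z)=\overline{\Psi(z)}$. Thus $\mathcal A_0$ consists of the real continuous functions on $[0,\infty)$.

\begin{lem}\label{mom}
Let $\phi$ be continuous on $[0,\infty)$, of polynomial growth, with $\phi(0)=0$. Then
\begin{equation}\label{real}
\Im\Big(e^{-i\beta}\int_0^\infty\phi(\theta)\exp(-x\theta e^{-i\beta})\,d\theta\Big)=0\quad\text{for all }x>0
\end{equation}
if and only if $\phi(\theta)=\Psi(\theta e^{-i\beta})$ for some $\Psi\in\mathcal A_\beta$ of polynomial growth.
\end{lem}

The next two theorems will be applied to local forms.

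\begin{theo}\label{exact}
For any L\'evy process $Z$, with exponent $\psi$, the following are equivalent:
\begin{itemize}
\item[(i)] $I(x)=0$ for all $x>0$;
\item[(ii)] $\psi(\theta)=\Psi(\theta e^{-i\eta})$ for $\theta\ge0$, where $\Psi\in\mathcal A_\eta$ and $\Re\Psi\ge0$.
\end{itemize}
They imply $\E f_\rho(Z_t/x)=0$ for all $t,x>0$. If $\rho>1/2$, they also imply that $A\ge0$ on $\{0<\arg z<\pi\rho\}$, that $\Pi$ has no atom in $(-\infty,0)$, and that $\tail_-(1/r)=A(re^{i\pi(2\rho-1)})$ for $r>0$.
\end{theo}

\begin{theo}\label{rigid}
Let $Z$ be a L\'evy process for which both functions $u\mapsto\tail_\pm(e^u)$ are convex on $\R$. If $\P(Z_t>0)=\rho$ for all $t>0$, then $I(x)=0$ for all $x>0$.
\end{theo}

The last lemma excludes cancellations between large jumps. Let $\Delta_t$ be the largest modulus of a jump of $X$ on $[0,t]$.

\begin{lem}\label{cancel}
Under (M) and (R1), $\displaystyle\lim_{\delta\to0}\limsup_{t\to\ell}\P(|X_t|\le\delta\Delta_t)=0$.
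\end{lem}

\section{Examples}\label{exa}

\subsection{The classical cases}

Property (ii) of Theorem \ref{exact} holds for symmetric processes, with $\eta=0$. It holds for strictly stable processes with positivity parameter $\rho$, with $\Psi(z)=cz^\alpha$ (see \cite{Zol}). It is preserved by subordination, which composes $\Psi$ with a Bernstein function. So $I=0$ in all these cases. By \eqref{loc1}, \Cr\ also holds in the domain of attraction, without centring, of such a stable law. Finally, \Cr\ holds for any independent sum of these processes with a common $\rho$.

\subsection{Walks with an arbitrary positive part}

Let $\rho>1/2$. Consider the harmonic measure of the sector $\{0<\arg z<\pi\rho\}$ seen from $e^{i\pi(2\rho-1)}$, and let $\omega$ be its restriction to $(0,\infty)$. It has a positive density. Testing it on the harmonic function $r^s\sin(s(\pi\rho-\varphi))$ gives
\begin{equation}\label{omega}
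\int v^s\omega(dv)=\frac{\sin(\pi(1-\rho)s)}{\sin(\pi\rho s)},\qquad|s|<1/\rho ,
\end{equation}
and the integral is infinite for the other real $s$.

Let $\P(\xi=1)=\rho$ and $\P(-\xi\in dv)=\rho\,\omega(dv)$ for $v>0$. Take the bounded harmonic function in the sector with values $\rho\mathbf 1_{r>1}$ on the real side and $0$ on the other side, and extend it to $\HH$ by odd reflection. It has the same boundary values as the function $A$ of $\xi$, so the two coincide and $I=0$. It follows that $I=0$ for the step $B\xi$, whatever the independent variable $B>0$. By Theorem \ref{suff}, {\it every} law on $(0,\infty)$ is the law of the positive steps of a walk satisfying \Sp.

\subsection{Oscillating tails}

Let $s=\alpha+i\tau$ with $0<\alpha<1$ and $\tau\ne0$. Consider a walk whose step has density
\[
|y|^{-1-\alpha}\big(c_\pm+\Re(d_\pm|y|^{-i\tau})\big)\quad\text{for }\pm y\ge1,
\]
where $c_\pm>0$ and $|sd_\pm|\le\alpha c_\pm$. Then (R2) holds. The Mellin transforms $\int_0^\infty f_\rho(\pm u)u^{-s-1}du$ equal $\sin(\pi(1-\rho)s)/(s\sin\pi s)$ and $-\sin(\pi\rho s)/(s\sin\pi s)$. By Theorem \ref{nec}, \Sp\ holds if and only if
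\[
c_+\sin(\pi(1-\rho)\alpha)=c_-\sin(\pi\rho\alpha)\quad\text{and}\quad d_+\sin(\pi(1-\rho)s)=d_-\sin(\pi\rho s).
\]

\subsection{Nearly cancelling jumps}

For $\rho=1/2$, condition (R1) cannot simply be deleted from Theorem \ref{suff}. Take the compound Poisson process with $\Pi=\sum_{n\ge1}2^{-n}(\delta_{(1+1/n)y_n}+\delta_{-y_n})$ and $y_n=2^{n^2}$. On $[y_n,y_{n+1}]$ we have $I/Q=O(1/n)$. The process dominates the symmetric one obtained by dropping the factors $1+1/n$. At time $2^n$, with probability bounded below, there is one jump of each sign at level $n$, none at higher levels, and the symmetric process is negative. On this event $X$ is positive, except with probability $o(1)$. Hence $\liminf\P(X_{2^n}>0)>1/2$.

\section{Assumptions}\label{assum}

\head{Centring}
\begin{itemize}
\item (M) $\limsup_{x\to\ell}|m(x)|/Q(x)<\infty$.
\end{itemize}
By Lemma \ref{basic}(d), this is not an extra hypothesis in the main results.

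\head{Regularity of the tails}
\begin{itemize}
\item (R1) For at least one of the two signs,
\[
\lim_{\delta\to0}\ \limsup_{x\to\ell}\frac{\Pi(\pm[x,(1+\delta)x])}{Q(x)}=0 .
\]
\item (R2) For both signs and every $\lambda>1$,
\[
\liminf_{x\to\ell}\frac{\tail_\pm(\lambda x)+\tail_\pm(x/\lambda)-2\tail_\pm(x)}{Q(x)}\ge0 .
\]
\end{itemize}
Condition (R2) holds if, for $|y|$ near $\ell$, $\Pi$ has a density $\nu$ with $|y|\nu(y)$ non-increasing in $|y|$ on each side. This includes all self-decomposable processes. It also holds in every stable domain of attraction, and whenever $Q$ is slowly varying.

\section{Proofs}\label{proofs}

The letters $K$ and $c$ denote constants whose values may change. Replacing a process by its opposite exchanges $\rho$ and $1-\rho$ in all the statements.

\head{Proof of Lemma \ref{basic}}

(a) By \eqref{khin}, $|\langle f\rangle_x|\le Kh(x)\|f\|_{C^2}$. This gives the first two bounds. It also shows that the generator $\mathcal L$ of $X/x$ satisfies $\|\mathcal Lf\|_\infty\le Kh(x)\|f\|_{C^2}$. Since $\mathcal L$ commutes with differentiation, the other two bounds follow from Dynkin's formula, applied once and twice.

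(b) Fubini's theorem gives $\int_x^\infty w_0(y)dy/y\le KQ(x)$. Next,
\[
|(xm(x))'|=\Big|\int\frac{2u^3}{(1+u^2)^2}\Pi(x\,du)\Big|\le2w_0(x).
\]
Hence $\int_x^\infty|m(y)|dy/y\le|m(x)|+2\int_x^\infty w_0(y)dy/y$.

(c) This is the classical bound on the concentration function of an infinitely divisible law \cite[Chapter III]{Pet}.

(d) For \Cr, use \eqref{khin} and $f_\rho'(0)=\sin(\pi\rho)/\pi>0$. Now suppose that $m(x_j)/Q(x_j)\to\pm\infty$ with $x_j\to\ell$, and put $t_j=1/|m(x_j)|$. Then $t_j\to\ell$ and $t_jG_{x_j}\to0$. So $X_{t_j}/x_j\to\pm1$ in probability, which excludes \Sp. \fin

\head{Proof of Lemma \ref{mom}}

For $\beta=0$ this is the uniqueness of Laplace transforms. Let $\beta\ne0$, and define $\Psi$ on the boundary of the sector by $\Psi(\theta e^{-i\beta})=\phi(\theta)$ and $\Psi(\theta e^{i\beta})=\overline{\phi(\theta)}$. Then \eqref{real} reads $\oint\Psi(z)e^{-xz}dz=0$. It holds by Cauchy's theorem if $\Psi$ has an extension as in the statement.

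Conversely, multiply this identity by $x^{n-1}e^{-x}$ and integrate in $x$. We get $\oint\Psi(z)(1+z)^{-n}dz=0$ for all $n$ at least equal to some $n_0$. The map $\zeta=1/(1+z)$ sends the sector onto a lens bounded by two circular arcs. For $n_0$ large, $\zeta^{n_0}\Psi$ is continuous on the boundary of the lens, and its integral against $\zeta^jd\zeta$ vanishes for every $j\ge0$. A continuous function with this property on a piecewise smooth Jordan curve extends to a function which is holomorphic inside and continuous on the closure \cite[Chapter 10]{Dur}. This extends $\Psi$ with polynomial growth. The symmetry follows from the uniqueness of the extension. \fin

\head{Proof of Theorem \ref{exact}}

Take $p=xe^{-i\eta}$ in \eqref{N}, so that $i/p=e^{i\pi\rho}/x$. Since $I(\infty)=0$, property (i) is equivalent to $N$ being real on the ray $\arg z=\pi\rho$. It is therefore equivalent to \eqref{real} with $\phi=\psi$ and $\beta=\eta$.

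Assume (ii). For $\varepsilon>0$, the function $\Psi/(1+\varepsilon\Psi)$ is bounded and belongs to $\mathcal A_\eta$. So \eqref{real} holds for $\psi/(1+\varepsilon\psi)$, and letting $\varepsilon\to0$ gives (i). The compound Poisson process with jumps distributed as $Z_t$ has exponent $1-e^{-t\psi}$, and satisfies (ii) with $1-e^{-t\Psi}$. Property (i) for that process is $\E f_\rho(Z_t/x)=0$.

Assume (i). Lemma \ref{mom} provides $\Psi$, and only $\Re\Psi\ge0$ has to be proved. This is clear if $\rho=1/2$, so let $\rho>1/2$. A pure drift satisfying (i) is zero, and we discard this case. Then $P(z)=N(z)/z$ has its argument in $(0,\pi)$. Since $N$ is real on the ray, $\arg P=\pi(1-\rho)$ there.

On the sector $\{0<\arg z<\pi\rho\}$, the function $\arg z+\arg P(z)$ is positive, bounded and harmonic. Its upper limits on both sides are at most $\pi$, so it is at most $\pi$. Thus $\Im N\ge0$ on the sector, and $A\ge0$ there by \eqref{N}.

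The function $\zeta\mapsto N(\zeta^\rho)$ maps $\HH$ into its closure, so it grows at most linearly along the ray $\arg\zeta=\pi/(2\rho)$. By Lemma \ref{basic}(a),
\[
|\psi(\theta)|\le K|N(i\theta)|\le K\theta^{1/\rho},\qquad\theta\ge1 .
\]
The Phragm\'en--Lindel\"of principle gives $|\Psi(z)|\le K|1+z|^{1/\rho}$. The sector of $\Psi$ has opening $2\eta$, and $1/\rho<1/(2\rho-1)=\pi/(2\eta)$. So the same principle applies to $e^{-\Psi}$, and gives $\Re\Psi\ge0$.

Finally, by reflection, $A(re^{i\varphi})=-A(re^{i(2\pi\rho-\varphi)})$ for $\pi\rho<\varphi<\pi$. Letting $\varphi\to\pi$, dominated convergence yields
\[
\tail_-(1/r)+\tfrac12\Pi(\{-1/r\})=A(re^{i\pi(2\rho-1)}).
\]
The right side is continuous in $r$, so there is no atom. \fin

\head{Proof of Theorem \ref{rigid}}

All the notation refers to $Z$. We construct the function $\Psi$ of Theorem \ref{exact} as a conformal map onto the region between the curves $\psi$ and $\bar\psi$.

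\smallskip\noindent{\it Step 1: the curve $\psi$ is a graph.}
By convexity, there is a measure $\Pi_1$ such that $\int f\,d\Pi=\int\Pi_1(dy)\int_0^1f(sy)\,ds/s$. As $Z$ is not a pure drift, $\sigma>0$ or $\Pi_1\neq0$. In the second case $\Pi$ is infinite. So $Z_t$ has no atoms, and Lemma \ref{basic}(d), used at $0$ and at $\infty$, gives $h\le KQ$ on $(0,\infty)$. We have
\begin{align*}
\Re\psi(\theta)&=\frac{\sigma^2\theta^2}{2}+\int\Pi_1(dy)\int_0^\theta\frac{1-\cos sy}{s}\,ds,\\
Q(1/\theta)&=\sigma^2\theta^2+\frac12\int\log(1+\theta^2y^2)\,\Pi_1(dy).
\end{align*}
These two functions are comparable. The first increases strictly from $0$ to $\infty$, and on each compact subset of $(0,\infty)$,
\begin{equation}\label{cube}
|\Re\psi(\theta)-\Re\psi(\theta')|\ge c|\theta-\theta'|^3 .
\end{equation}
With $\mathrm{Si}(u)=\int_0^us^{-1}\sin s\,ds$, we also have
\[
-\Im\psi(1/x)=m(x)+\int(\mathrm{Si}(u)-\arctan u)\,\Pi_1(x\,du).
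\]
The modulus of the integral is at most $K\int\min(1,u^2)\Pi_1(x\,du)\le Kw_0(x)$. Lemma \ref{basic}(b) now gives $\int_0^\theta|\Im\psi(s)|ds/s\le K\Re\psi(\theta)$. Summing over dyadic ranges of $\Re\psi$, we obtain
\begin{equation}\label{mass}
\int_0^\infty\frac{r\,|\Im\psi(\theta)|}{\max(r,|\psi(\theta)|)^2}\frac{d\theta}{\theta}\le K\quad\text{for all }r>0 .
\end{equation}

\smallskip\noindent{\it Step 2: a logarithmic potential.}
Put
\[
V(\zeta)=\frac1{2\pi}\int_0^\infty\log\Big|\frac{\zeta-\overline{\psi(\theta)}}{\zeta-\psi(\theta)}\Big|\frac{d\theta}\theta .
\]
It is continuous on $\mathbb C\setminus\{0\}$. Indeed, \eqref{mass} controls small and large $\theta$, and \eqref{cube} gives uniform integrability on compact sets. It is harmonic off the two curves and vanishes on $\R\setminus\{0\}$. Let $\Omega$ be the complement of
\[
\{\Re\psi(\theta)+iv:\ \theta\ge0,\ |v|\le|\Im\psi(\theta)|\}.
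\]
By Step 1, $\Omega$ is open and connected.

The function $q/(q+\psi)$ is the characteristic function of $Z$ at an independent exponential time of rate $q$. This variable has no atoms and is positive with probability $\rho$. Fourier inversion gives
\[
\int_0^\infty\Im\frac{q}{q+\psi(\theta)}\,\frac{d\theta}\theta=\eta,\qquad q>0 .
\]
This says that the holomorphic function $2\,\partial V/\partial\zeta$ equals $-i\eta/(\pi\zeta)$ at $\zeta=-q$, hence throughout $\Omega$. Therefore $V(\zeta)=(\eta/\pi)\arg(-\zeta)$ on $\Omega$. Define
\[
W(\zeta)=V(\zeta)+\eta\Big(1-\frac{\arg\zeta}\pi\Big),\qquad\zeta\in\overline\HH\setminus\{0\}.
\]
Then $W=\eta$ on $(0,\infty)$. Also $W=0$ on $\Omega\cap\HH$, and by continuity on the graph $\{\Re\psi(\theta)+i|\Im\psi(\theta)|:\theta>0\}$. It is harmonic in the open set $D^+$ lying between the axis and this graph.

We claim that $W$ is bounded. For $v\in\HH$,
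\[
\int_0^\pi\log\Big|\frac{re^{i\varphi}-\bar v}{re^{i\varphi}-v}\Big|\sin\varphi\,d\varphi=\frac{\pi r\Im v}{\max(r,|v|)^2},
\]
and the integrand is non-negative. So \eqref{mass} gives $\int_0^\pi|W(re^{i\varphi})|\sin\varphi\,d\varphi\le K$ for all $r$. The function $(|W|-|\eta|)_+$ is subharmonic in $\HH$ and vanishes on $\R\setminus\{0\}$. Seen from a point of modulus $r$, the harmonic measure of $\HH\cap\{r/2<|\zeta|<2r\}$ is at most $K\sin\varphi\,d\varphi$ on each arc. The claim follows.

\smallskip\noindent{\it Step 3: the case $\eta=0$.}
The maximum principle for bounded harmonic functions allows the two exceptional points $0$ and $\infty$. It gives $W=0$ in $D^+$, so $V=0$ in $\HH$. On $\HH$, the distribution $-\Delta V$ is the image of $\mathrm{sign}(\Im\psi(\theta))\,d\theta/\theta$ under $\theta\mapsto\Re\psi(\theta)+i|\Im\psi(\theta)|$. This map is injective, so $\Im\psi=0$. Theorem \ref{exact} gives $I=0$.

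\smallskip\noindent{\it Step 4: the case $\eta\ne0$.}
The graph cannot meet $(0,\infty)$, since $W$ takes different values on these two sets. Replacing $Z$ by $-Z$ if necessary, we may assume $\Im\psi>0$. The region $D$ between the two curves is a symmetric Jordan domain of the sphere. Let $F$ map it conformally onto $\{|\Im z|<|\eta|\}$, with $F$ real on the axis, $F(0)=-\infty$ and $F(\infty)=+\infty$. By Carath\'eodory's theorem, $F$ extends to a homeomorphism of the closures.

By the maximum principle, $W=\eta(1-\Im F/|\eta|)$ on $D^+$. Now $W$ is superharmonic in $\HH$, is not constant, and vanishes on an open set. It cannot be non-negative, so $\eta<0$. Thus $W=\eta+\Im F$ on $D^+$, and $\Im F(\psi(\theta))=-\eta$.

To find $\Re F(\psi(\theta))$, take a small rectangle which the curve cuts into an upper and a lower part. There, for a suitable compact interval $J$,
\[
W(\zeta)=-\frac1{2\pi}\int_J\log|\zeta-\psi(s)|\frac{ds}s+H(\zeta),
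\]
with $H$ harmonic. If $H^*$ is a conjugate of $H$, then a conjugate of $W$ on each part is
\[
-\frac1{2\pi}\int_J\arg(\zeta-\psi(s))\frac{ds}s+H^*(\zeta).
\]
We take the argument in $(-\frac\pi2,\frac{3\pi}2)$ on the upper part and in $(-\frac{3\pi}2,\frac\pi2)$ on the lower part. Both conjugates extend continuously to the curve, by bounded convergence. At $\zeta=\psi(\theta)$, the two arguments agree for $s<\theta$ and differ by $2\pi$ for $s>\theta$. Hence the lower conjugate minus the upper one equals $-\log\theta$, up to a constant.

The upper conjugate is constant, because $W=0$ there. The lower one is $-\Re F$ up to a constant. Therefore $F(\psi(\theta))=\log\theta-i\eta+c$ for a real constant $c$. The function $\Psi(z)=F^{-1}(\log z+c)$ satisfies (ii) of Theorem \ref{exact}, and so $I=0$. \fin

\head{Proof of Lemma \ref{cancel}}

Fix $L>1$. For $t$ near $\ell$, define $x_-<x_+$ by
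\begin{equation}\label{xpm}
tQ(x_-)=L,\qquad tQ(x_+)=1/L .
\end{equation}
Both tend to $\ell$. Write $X_t=X'+X''$, where $X''$ is the sum of the jumps of modulus larger than $x_-$. The number of these jumps has mean at most $2L$. By (M), the mean and the variance of $X'/x_-$ are $O(L)$. Using also Lemma \ref{basic}(c), we find $n=n(L)$ such that the following holds outside an event of probability $KL^{-1/2}$: the sum $X''$ has at most $n$ terms, $|X'|\le nx_-$, $|X_t|>x_-$ and $\Delta_t\le x_+$.

Suppose in addition that $|X_t|\le\delta\Delta_t$, with $\delta\le1/(10n)$. Then $x_-<\delta\Delta_t$, so the largest jump is a term of $X''$, and $|X''|\le(n+1)\delta\Delta_t\le\Delta_t/2$. Hence $X''$ has terms of both signs with modulus at least $\Delta_t/(2n)$. In particular there is a jump $y$, of the sign given by (R1), with $x_-<|y|\le x_+$ and $|X_t|\le2n\delta|y|$.

By Mecke's formula, the mean number of such jumps is $t$ times the expected $\Pi$-measure of the set of $y$ of that sign with $x_-<|y|\le x_+$ and $|y+X_t|\le2n\delta|y|$. This is at most
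\[
L\sup_{x_-\le x\le x_+}\frac{\Pi(\pm[x,(1+5n\delta)x])}{Q(x)} .
\]
Let $t\to\ell$, then $\delta\to0$, then $L\to\infty$. \fin

\head{Proof of Theorem \ref{suff}}

For $x>0$, put $D_t(x)=\E f_\rho(X_t/x)=\P(X_t+xC>0)-\rho$.

Assume \eqref{unif}. Then \Sp\ holds, hence (M). Lemma \ref{basic}(a) with $t=\varepsilon/Q(x)$ gives $\varepsilon|I(x)|/Q(x)\le|D_t(x)|+K\varepsilon^2$. Letting $x\to\ell$ and then $\varepsilon\to0$ proves \Cr.

From now on assume \Cr, hence (M). Put $g(u)=uf_\rho'(u)$. Then
\[
|g(u)|\le K\min(|u|,|u|^{-1}),\qquad-xD_t'(x)=\E g(X_t/x),\qquad-xI'(x)=\langle g\rangle_x .
\]

\smallskip\noindent{\it Step 1: the local forms.}
By \eqref{loc1}, every local form satisfies $I^Z(x)+(1-\rho)\kappa_+-\rho\kappa_-=0$ for all $x$. Letting $x\to\infty$ shows that $I^Z=0$ and $\kappa_+=\rho\kappa$. By Theorem \ref{exact} and differentiation in $x$,
\begin{equation}\label{gzero}
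\langle g\rangle^Z_1=0,\qquad\E g(Z_1)=0 .
\end{equation}
If the limit in (R1) is not zero for a given sign, some local form has a L\'evy measure with an atom of that sign. So Theorem \ref{exact} shows that (R1) holds when $\rho\ne1/2$. Lemma \ref{cancel} therefore applies in all cases.

\smallskip\noindent{\it Step 2: an estimate at each scale.}
Fix $L,M>1$ and $\varepsilon>0$, and define $x_\pm$ by \eqref{xpm}. We claim that, for $t$ near $\ell$ and all $x\in[x_-,x_+]$,
\begin{multline}\label{scale}
\big|\E g(X_t/x)-te^{-tQ(x)}\langle g\rangle_x\big|\\
\le\E\big[|g(X_t/x)|;\Delta_t>Mx\big]+t\int_{|y|>Mx}|g(y/x)|\Pi(dy)+\varepsilon tw(x).
\end{multline}
Given $\Delta_t\le Mx$, the variable $X_t$ has the law of the process deprived of its jumps of modulus larger than $Mx$. The function $h$ of that process, at $x$, is at most $K_Mw(x)$. Moreover $|\tail(Mx)-Q(x)|\le K_Mw(x)$. Lemma \ref{basic}(a) gives
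\[
\Big|\E\big[g(X_t/x);\Delta_t\le Mx\big]-te^{-tQ(x)}\Big(\langle g\rangle_x-\int_{|y|>Mx}g(y/x)\Pi(dy)\Big)\Big|\le K_M(tw(x))^2 .
\]
This proves \eqref{scale} when $tw(x)\le\varepsilon/K_M$.

Suppose that \eqref{scale} fails along a sequence $(t_j,x_j)$ with $t_j\to\ell$. Then $t_jw(x_j)>\varepsilon/K_M$. Pass to a local form. By \eqref{loc1}, \eqref{loc2} and \eqref{gzero},
\[
t_j\langle g\rangle_{x_j}\to0,\qquad\E\big[g(X_{t_j}/x_j);\Delta_{t_j}\le M_jx_j\big]\to e^{-\kappa}\E g(Z_1)=0 .
\]
Since $M_j>M$ eventually, the left side of \eqref{scale} exceeds the first term on the right by at most $o(1)$. The last term is at least $\varepsilon^2/K_M$, a contradiction.

\smallskip\noindent{\it Step 3: summation over the scales.}
Integrate \eqref{scale} against $dx/x$, from any point of $[x_-,x_+]$ to $x_+$. After an integration by parts, the term $te^{-tQ}\langle g\rangle_x$ contributes at most $3\sup_{[x_-,x_+]}t|I|$, which tends to $0$ by \Cr. The three terms on the right contribute at most
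\[
K\,\E\min\Big(1,\frac{\Delta_t}{M|X_t|}\Big),\qquad\frac{KL}M,\qquad K\varepsilon L,
\]
where the minimum is read as $1$ if $X_t=0$. The last bound comes from Lemma \ref{basic}(b) and (M). For $x\ge x_+$, Lemma \ref{basic}(a) gives $|D_t(x)|\le K/L$. Let $t\to\ell$, then $\varepsilon\to0$ and $M\to\infty$. By Lemma \ref{cancel},
\[
\limsup_{t\to\ell}\ \sup_{x\ge x_-}|D_t(x)|\le K/L .
\]
For $0<x<x_-$, Lemma \ref{basic}(c) gives
\[
|D_t(x)-D_t(x_-)|\le K\,\E\min(1,x_-/|X_t|)\le KL^{-1/4}.
\]
Finally $D_t(0+)=\P(X_t>0)-\rho\,\P(X_t\ne0)$, and $\P(X_t=0)\le KL^{-1/2}$. Letting $L\to\infty$ proves \eqref{unif}. \fin

\head{Proof of Theorem \ref{nec}}

Either condition implies (M), so local forms are defined. By (R2), the tails $u\mapsto\tail^Z_\pm(e^u)$ of a local form satisfy the midpoint inequality at continuity points. Being monotone and right-continuous, they are convex. In particular, $\Pi^Z$ has no atoms, and it is either zero or infinite. Thus (R1) holds, and \Cr\ implies \Sp\ by Theorem \ref{suff}.

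Assume \Sp. Let $x_j\to\ell$ and $t_j=1/Q(x_j)$, and pass to a local form. By \eqref{loc1}, it is enough to prove that $\kappa_+=\rho\kappa$ and $I^Z=0$.

Call a jump {\it large} if its modulus exceeds $M_jx_j$. For each $R>1$,
\[
\sup_{y\ge M_jx_j}t_j\,\Pi(\{v:y\le|v|\le Ry\})\longrightarrow0 .
\]
Otherwise there are $y_j\ge M_jx_j$ along which this quantity is bounded below. Then $t_jQ(y_j)$ stays in a compact subset of $(0,\infty)$ and $y_j\to\ell$. A local form along $(t_j,y_j)$ has a non-zero L\'evy measure, of mass at most $\limsup t_j\tail(x_j)\le2$. This is impossible.

Fix $s>0$. The number of large jumps before time $st_j$ is tight. By the last display, the probability that two of them have moduli within a ratio $R$ tends to $0$. Together with \eqref{loc2}, this shows that, if there is a large jump, $X_{st_j}$ has the sign of the largest one, except on an event of probability $o(1)$.

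Let $\mu_j$ be the image of $t_j\Pi|_{(M_jx_j,\infty)}$ under $y\mapsto t_j\Pi(\{|v|\ge y\})$. The probability that there is a unique largest jump, which is large and positive, equals $\int se^{-sv}\mu_j(dv)$. Along a subsequence, $\mu_j$ converges weakly to a measure $\mu$ on $[0,\kappa]$ of mass $\kappa_+$. By \Sp, the limit $p(s)=\lim\P(X^{(j)}_{st_j}>0)$ exists, and
\[
\rho=\int se^{-sv}\mu(dv)+e^{-s\kappa}p(s).
\]
Equivalently,
\[
\frac{p(s)-\rho}{s}=\int_{[0,\kappa]}e^{s(\kappa-v)}\big(\rho\,dv-\mu(dv)\big).
\]
The right side is an entire function of exponential type. It is bounded for $\Re s\le0$, and tends to $0$ along the positive axis. By the Phragm\'en--Lindel\"of principle in the two right quadrants, it is bounded, hence zero. Therefore $p\equiv\rho$ and, taking $s=0$, $\kappa_+=\rho\kappa$.

If $Z=0$ we are done. Otherwise $Z$ is not a pure drift, because (M) gives $|m^Z(x)|\le K(Q^Z(x)+\kappa)$ for all $x>0$. So $Z$ has a Gaussian part or an infinite L\'evy measure, and $Z_s$ has no atoms. Hence $\P(Z_s>0)=p(s)=\rho$ for all $s$, and Theorem \ref{rigid} gives $I^Z=0$. \fin

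\head{Proof of Corollary \ref{bal}}

By Theorem \ref{nec}, \Cr\ holds. Take a local form with $t_j=1/Q(x_j)$. It satisfies $I^Z=0$, $\kappa_+=\rho\kappa$ and $Q^Z(1)+\kappa=1$. Put $T_\pm=\tail^Z_\pm+\kappa_\pm$, so that $(1-p)T_+=pT_-$.

If $\rho=1/2$, then $Z$ is symmetric and $T_+=T_-$. As $p\ne1/2$, both vanish, and $Z$ is a Brownian motion without drift.

Let $\rho>1/2$, and put $U(z)=A^Z(z)+\kappa(\rho-\pi^{-1}\arg z)$. By Theorem \ref{exact}, $U$ is a non-negative harmonic function on $\{0<\arg z<\pi\rho\}$, bounded on bounded sets. Its boundary values are $T_+(1/r)$ and $0$. So it is their Poisson integral plus a non-negative multiple of $\Im z^{1/\rho}$. Evaluating on the ray of angle $\pi(2\rho-1)$, we get
\[
T_-(y)=\int T_+(y/v)\,\omega(dv)+cy^{-1/\rho},\qquad c\ge0 .
\]
If $p=1$, then $U=0$, so $\kappa=0$ and $Z=0$, which is impossible. If $p=0$, then $U$ is homogeneous of degree $\alpha=1/\rho$.

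If $0<p<1$, then $c=0$, because $\int v^{1/\rho}\omega(dv)=\infty$. Deny's theorem \cite{Deny} states that the non-negative solutions of the resulting convolution equation are mixtures of the powers $y^{-s}$ with $s$ real and $\int v^s\omega(dv)=(1-p)/p$. The function \eqref{omega} is even and strictly convex, so $s=\pm\alpha$, where $\alpha\ge0$ depends only on $(p,\rho)$. Since $T_+$ is non-increasing, it is a multiple of $y^{-\alpha}$. Again $U$ is homogeneous of degree $\alpha$.

By \eqref{N}, either $\alpha=0$ and $Z=0$, or $\alpha>0$, $\kappa=0$ and $Z$ is strictly $\alpha$-stable. In the latter case $Z$ is determined by $\alpha$, $\rho$ and $Q^Z(1)=1$. So the local form does not depend on the sequence, and we conclude by \eqref{loc1} and \eqref{loc2}. \fin

\head{Proof of Theorem \ref{counter}}

Let $\alpha=1/4$ and $\rho\ge1/2$. We start from an exponent $\psi$ with $I=0$, with a L\'evy density comparable to $|y|^{-1-\alpha}$, and with $\psi(b\theta)=b^\alpha\psi(\theta)$ for some $b>1$. Its positivity parameter is $\rho$ at all times, by Theorem \ref{exact}. We perturb it into
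\[
\tilde\psi=\psi+R,\qquad R(\theta)=\sum_{n\in\mathbb Z}b^{\alpha n}r(\theta/b^n).
\]
Here $r(-\theta)=\overline{r(\theta)}$, and on $[0,\infty)$ the function $r$ has compact support in some interval $(\theta_0,b\theta_0)$.

Suppose that $r$ is continuous and piecewise smooth, and that $r'$ has total variation $O(\delta)$. Then $r(\theta)=\int(1-e^{i\theta y})\hat r(y)dy$ with $\hat r$ real and $|\hat r(y)|\le K\delta/(1+y^2)$. Thus $R$ changes the L\'evy density by
\[
\sum_nb^{(1+\alpha)n}\hat r(b^ny)=O(\delta)|y|^{-1-\alpha}.
\]
For small $\delta$, $\tilde\psi$ is therefore the exponent of a L\'evy process $X$. Put $\Phi(u)=\psi(e^u)$ and $\tilde\Phi(u)=\Phi(u)+r(e^u)$. By Fourier inversion and scaling, $\P(X_t>0)=\rho$ for all $t$, provided that
\begin{equation}\label{keep}
\Im\int\big(e^{-t\tilde\Phi(u)}-e^{-t\Phi(u)}\big)du=0\quad\text{for all }t>0 .
\end{equation}

\smallskip\noindent{\it Step 1: construction for $\rho=1/2$.}
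Let $\chi$ be even, smooth, non-increasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ beyond a point slightly larger than $1$. Put $\phi(\theta)=\int(1-\cos\theta y)|y|^{-a}\chi(y)dy$. Then
\[
\theta\phi'(\theta)=-(1-a)\phi(\theta)-\int(1-\cos\theta y)|y|^{-a}y\chi'(y)dy .
\]
So $\phi'(2\pi)<0$ if the support of $\chi'$ is close enough to $\pm1$. By iteration, each $(\theta\partial_\theta)^j\phi$ is $O(\min(1,\theta^2))$. For $b$ large and $\varepsilon>0$ small, the exponent
\[
\psi(\theta)=\sum_nb^{\alpha n}\phi(\theta/b^n)+\varepsilon|\theta|^\alpha
\]
is smooth on $(0,\infty)$, unbounded, and satisfies $\psi'(2\pi)<0$. Hence $\Phi$ has a critical point $u_0$. Let $\chi_1\neq0$ be real, odd and smooth, with support in $[-1,1]$. Put
\[
r(e^{u_0+u})=-\chi(u/\delta)\,\frac{\Phi(u_0+u)-\Phi(u_0-u)}2+i\delta^3\chi_1(u/\delta).
\]
For $|u|\le\delta$, the values $\tilde\Phi(u_0\pm u)$ are complex conjugates, and elsewhere $\tilde\Phi$ is real. This gives \eqref{keep}.

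Since $\Phi'(u_0)=0$, the derivatives of $r$ up to order three are bounded uniformly in $\delta$, so they have $L^1$ norm $O(\delta)$. Thus both $\hat r(y)$ and $y\hat r'(y)$ are $O(\delta)/(1+y^2)$. Before the perturbation, the L\'evy density satisfies $y\,\partial_y(|y|^a\nu(y))\le-c|y|^{a-1-\alpha}$ with $c>0$. For small $\delta$ this persists, with a smaller $c$.

\smallskip\noindent{\it Step 2: construction for $\rho>1/2$.}
For $0<\Re s<1$ and $\theta>0$,
\[
(\theta e^{-i\eta})^s=\frac{\Gamma(1+s)}\pi\int(1-e^{i\theta y})\,\frac{\sin(\pi\rho s)\mathbf 1_{y>0}+\sin(\pi(1-\rho)s)\mathbf 1_{y<0}}{|y|^{1+s}}\,dy .
\]
Let $\psi(\theta)=\Psi(\theta e^{-i\eta})$, where
\[
\Psi(z)=z^\alpha+\frac2\tau e^{-\tau\eta}\big(z^{\alpha+i\tau}+z^{\alpha-i\tau}\big).
\]
By Stirling's formula, the second term contributes a real density of size $O(\tau^{\alpha-1/2})|y|^{-1-\alpha}$. So $\psi$ is an exponent for large $\tau$, and $I=0$ by Lemma \ref{mom}. We take $b$ large with $\tau\log b\in2\pi\mathbb N$.

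The function $\Phi$ is entire. As $\tau\to\infty$, locally uniformly in $v\in\mathbb C$,
\[
\tau\big(e^{i\alpha\eta}\Phi(v/\tau)-1\big)\longrightarrow T(v)=v/4+2e^{iv}.
\]
Let $d\in(\pi/2,\pi)$ solve $d=8\sin d$. The curve $T$ crosses itself transversally at the parameters $\pi/2\pm d$. The loop between them meets the real axis only at $T(0)=2$ and $T(\pi)=\pi/4-2$. It therefore winds once around $T(3\pi)=3\pi/4-2$. These properties are stable under small $C^1$ perturbations. So, for $\tau$ large and now fixed, there are $u_1<u_2<u_0$ such that $\Phi(u_1)=\Phi(u_2)=:\zeta_1$, and the loop $\Lambda=\Phi|_{[u_1,u_2]}$ winds once around $\Phi(u_0)$.

We move the curve near $u_0$, and compensate on the loop. Let $\chi_1\ne0$ be real and smooth, with integral $0$ and support in a small neighbourhood of $u_0$. On this neighbourhood put $\tilde\Phi=\zeta_1+(\Phi-\zeta_1)e^{\delta\chi_1}$. For $\zeta$ near $\Lambda$, put
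\[
H(\zeta)=\frac1{2\pi i}\int_{\mathrm{supp}\,\chi_1}\log\frac{\zeta-\tilde\Phi(u)}{\zeta-\Phi(u)}\,du .
\]
This function is holomorphic, is $O(\delta)$, and vanishes at $\zeta_1$. By Cauchy's formula,
\[
\oint_\Lambda e^{-t\zeta}H'(\zeta)d\zeta=\int_{\mathrm{supp}\,\chi_1}\big(e^{-t\tilde\Phi}-e^{-t\Phi}\big)du .
\]
The map $U(u)=u-H(\Phi(u))$ is holomorphic and within $O(\delta)$ of the identity on a fixed complex neighbourhood of $[u_1,u_2]$. It fixes $u_1$ and $u_2$. Put $\tilde\Phi=\Phi\circ U^{-1}$ on $[u_1,u_2]$, and $\tilde\Phi=\Phi$ at all remaining points. A change of variable and Cauchy's theorem give
\[
\int_{u_1}^{u_2}e^{-t\tilde\Phi}du=\int_{u_1}^{u_2}e^{-t\Phi}U'\,du=\int_{u_1}^{u_2}e^{-t\Phi}du-\oint_\Lambda e^{-t\zeta}H'(\zeta)d\zeta .
\]
The last two displays yield \eqref{keep}. The corresponding $r$ is non-zero, continuous and piecewise smooth, and $r'$ has total variation $O(\delta)$.

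\smallskip\noindent{\it Step 3: adding a stable process.}
Put $v(\theta)=e^{-i\alpha\eta}\theta^\alpha$, and let $Y^\lambda$ be independent of $X$, with exponent $\lambda v$ on $(0,\infty)$. The function $t\mapsto\P(X_t+Y_t^\lambda>0)$ is invariant under $t\mapsto b^\alpha t$. If it has a limit at $0$ or at $\infty$, it is constant. Suppose that it is constant for every $\lambda>0$, with value $\rho+c(\lambda)/\pi$. The exponent $\psi+\lambda v$ has positivity parameter $\rho$, so
\[
c(\lambda)=\Im\int_0^\infty\big(e^{-t\tilde\psi}-e^{-t\psi}\big)e^{-t\lambda v}\,\frac{d\theta}\theta .
\]
Let $t\to0$ with $x=t\lambda$ fixed. By dominated convergence,
\[
\lim_{\lambda\to\infty}\lambda c(\lambda)=-x\,\Im\int_0^\infty R\,e^{-xv}\,\frac{d\theta}\theta .
\]
The left side does not depend on $x$, and $\int_0^\infty ve^{-xv}d\theta/\theta=1/(\alpha x)$. So there is a real $c_0$ such that $\Im\int_0^\infty(R-ic_0v)e^{-xv}d\theta/\theta=0$ for all $x>0$.

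Differentiate in $x$, and apply Lemma \ref{mom} in the variable $\theta^\alpha$, with $\beta=\alpha\eta$. We get $R=\Psi_1(v)+ic_0v$ for some $\Psi_1\in\mathcal A_{\alpha\eta}$. Now $R$ vanishes on an interval. If $\eta=0$, this forces $c_0=0$ and $\Im R=0$. If $\eta>0$, the holomorphic function $\Psi_1(z)+ic_0z$ vanishes on a boundary arc, so $R=0$. Both conclusions are false. Hence some $Y=Y^\lambda$ has the required property.

Finally, $X+Y$ satisfies (R1), since its L\'evy density is comparable to $|y|^{-1-\alpha}$. If $X$ satisfied \Cr, so would $X+Y$, contradicting Theorem \ref{suff}. \fin

\begin{thebibliography}{99}
\bibitem{BD} J. Bertoin and R. A. Doney, Spitzer's condition for random walks and L\'evy processes, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).
\bibitem{Deny} J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, {\it S\'eminaire Brelot--Choquet--Deny} 4 (1959--60).
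\bibitem{D77} R. A. Doney, A note on a condition satisfied by certain random walks, {\it J. Appl. Probab.} 14 (1977).
\bibitem{D80} R. A. Doney, Spitzer's condition for asymptotically symmetric random walk, {\it J. Appl. Probab.} 17 (1980).
\bibitem{D95} R. A. Doney, Spitzer's condition and ladder variables in random walks, {\it Probab. Theory Related Fields} 101 (1995).
\bibitem{D04} R. A. Doney, Small-time behaviour of L\'evy processes, {\it Electron. J. Probab.} 9 (2004).
\bibitem{D07} R. A. Doney, {\it Fluctuation Theory for L\'evy Processes}, Lecture Notes in Mathematics 1897, Springer, 2007.
\bibitem{Dur} P. L. Duren, {\it Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{Em} D. J. Emery, On a condition satisfied by certain random walks, {\it Z. Wahrsch. Verw. Gebiete} 31 (1975).
\bibitem{Fal} K. J. Falconer, The local structure of random processes, {\it J. London Math. Soc.} 67 (2003).
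\bibitem{KM} H. Kesten and R. A. Maller, Infinite limits and infinite limit points of random walks and trimmed sums, {\it Ann. Probab.} 22 (1994).
\bibitem{Kw} M. Kwa\'snicki, Fluctuation theory for L\'evy processes with completely monotone jumps, {\it Electron. J. Probab.} 24 (2019).
\bibitem{LG} R. Le Gu\'evel, An estimation of the stability and the localisability functions of multistable processes, arXiv:1005.1519.
\bibitem{Pet} V. V. Petrov, {\it Sums of Independent Random Variables}, Springer, 1975.
\bibitem{Pru} W. E. Pruitt, The growth of random walks and L\'evy processes, {\it Ann. Probab.} 9 (1981).
\bibitem{Rog} B. A. Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk, {\it Theory Probab. Appl.} 16 (1971).
\bibitem{Spi} F. Spitzer, A combinatorial lemma and its application to probability theory, {\it Trans. Amer. Math. Soc.} 82 (1956).
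\bibitem{Zol} V. M. Zolotarev, {\it One-dimensional Stable Distributions}, American Mathematical Society, 1986.
\end{thebibliography}

\end{document}
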